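# Shilnikov Loops with Arbitrarily Many Oscillations in a Mean-Field Model of Neuron-Glial Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the reduced mean-field model of neuron-glial interaction has Shilnikov homoclinic loops whose active phase contains any sufficiently large number of oscillations. The loops are accompanied by stable bursting cycles and strange attractors. For the same range of parameters, bursts with many different numbers of oscillations follow one another in any prescribed order. The result holds for the published neuronal constants, with weak astrocytic facilitation, a slow astrocyte and a steep gliotransmitter threshold.

> Olenin, Stasenko and Levanova found numerically that population bursting in a three-dimensional neuron-glial model is organized by a homoclinic loop of a saddle-focus. Here such loops are constructed analytically. The astrocyte switches the neuronal population between two weakly damped or weakly excited oscillatory regimes. A loop appears when a decaying train of oscillations is switched off exactly at an unstable focus of the other regime. Since the train can be arbitrarily long, there are infinitely many different patterns of homoclinic bursting.

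## I. Introduction

Large neuronal populations often alternate between trains of oscillations and slow recovery. Mean-field models describe this bursting with a few equations, so its irregularity can be traced to specific bifurcations.

Cortes et al. [1] found Shilnikov chaos in a rate model with short-term synaptic plasticity. Astrocytic modulation was included in [2], reduced to three equations in [3], and extended to two populations in [4]. For the reduced model, Olenin, Stasenko and Levanova [5] computed a curve of homoclinic loops to a saddle-focus of type (1,2), that is, with a one-dimensional stable and a two-dimensional unstable manifold. They sorted the nearby bursting patterns using the classification of [6]. Saddle-focus loops with different numbers of spikes have also been computed in a single-cell model [7]. To our knowledge, all existing evidence for chaos in the model of [3,5] is numerical.

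A loop to a saddle-focus with eigenvalues $-\lambda$, $\rho\pm i\omega$ and $0<\rho<\lambda$ implies chaos [8], but proving that a loop exists is hard. General existence theorems start from a triple-zero [9] or Hopf-zero [10] equilibrium. We show that neither occurs in this model when the astrocyte is slower than the neurons, so a global construction is needed.

Our construction combines established tools. Loops were assembled from explicitly known pieces in [11] and by singular perturbation in [12]. Terman [13] proved chaos at the transition from $n$ to $n+1$ spikes per burst. We also use averaging [14], the Bogdanov–Takens integrals [15], stretching along paths [16], and the principle that dissipative loops generate attractors [17,18]. The new ingredient is a balance between the decay of the oscillations and the decay of the gliotransmitter. It closes the loop for every large number of oscillations, and it produces horseshoes with an unbounded number of different burst lengths.

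Section II introduces the model and states the theorem. Section III analyses the neuronal subsystem, and Section IV constructs the loops. Section V treats the types of bursting. Sections VI and VII contain the discussion and conclusions.

## II. The model

The population activity $E$, the neurotransmitter variable $x$ and the gliotransmitter variable $y$ obey

$$
\begin{aligned}
\tau\dot E&=-E+\alpha\,G\big((JU(y)xE+I_0)/\alpha\big),\\
\dot x&=(1-x)/\tau_D-U(y)xE,\\
\dot y&=-y/\tau_y+\beta\sigma(x),
\end{aligned}\tag{1}
$$

where

$$
G(z)=\ln(1+e^z),\quad \sigma(x)=\frac1{1+e^{-20(x-x_{thr})}},\quad U(y)=U_0+\frac{\Delta U_0}{1+e^{-\kappa(y-y_{thr})}}.
$$

The constants $\tau,\tau_D,\tau_y,J,\alpha,\beta,\kappa$ are positive. With $Y=y/(\beta\tau_y)$ we have

$$
\tau_y\dot Y=\sigma(x)-Y,\qquad U=U_0+\frac{\Delta U_0}{1+e^{-K(Y-\theta)}},
$$

where $K=\kappa\beta\tau_y$ and $\theta=y_{thr}/(\beta\tau_y)$. We use $K$, $\theta$ and $\tau_y$ as independent parameters. Any $K$ can be realized with the value $\kappa=50$ of [5] by choosing $\beta$, or with $0<y<1$ by choosing $\kappa$.

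**Proposition.** *If $\Delta U_0>0$ and $\tau<\tau_y$, every equilibrium of (1) has a real eigenvalue less than $-1/\tau_y$. Hence every saddle-focus has type (1,2), and there are no triple-zero or Hopf-zero equilibria.*

*Proof.* At an equilibrium $x,E>0$. Expansion along the last row shows that the monic characteristic polynomial takes at $-1/\tau_y$ the value
$$\beta\sigma'(x)U'(y)\,xE\,(1/\tau-1/\tau_y)>0.$$
It tends to $-\infty$ along the negative axis. ∎

An *active phase* is a maximal time interval on which $y>y_{thr}$. The remaining intervals are *silent phases*. Given a level $x_+$, the *number of oscillations* in an active phase is the number of times that $x$ falls through $x_+$ during it.

Put $\varepsilon=\tau/\tau_D$ and $\Lambda=J\varepsilon(1-\varepsilon)/(\alpha\tau_D)$. The function $G/G'=(1+e^{-z})\ln(1+e^z)$ increases from $1$ to $\infty$. If $\Lambda>1$, let $z_0$ be the point where it equals $\Lambda$. We assume

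$$
\varepsilon<1,\qquad \Lambda>1,\qquad \chi:=e^{-z_0}G(z_0)<\varepsilon+\varepsilon^2. \tag{2}
$$

The constants of [5] are $\tau=0.013$, $\tau_D=0.07993$, $J=3.07$, $\alpha=1.58$, and they satisfy (2). Indeed, $\Lambda>3.3>G(3)/G'(3)$, so $z_0>3$. Since $e^{-z}G(z)$ decreases, $\chi<0.152$, whereas $\varepsilon+\varepsilon^2>0.189$.

**Theorem.** *Assume (2), and let $x_{thr}$ be arbitrary. There are $\varkappa>0$ and $N_0$ with the following property. For every integer $N\ge N_0$, put $\mathcal J=\{j\in\mathbb Z:|j-N|\le\varkappa N\}$. Then there are $I_0<0$, $U_0>0$, $\Delta U_0>0$, $\theta\in(0,1)$, a level $x_+$, an interval $\mathcal T\subset(\tau_D,\infty)$ and a number $K_0$ such that the following hold for every $K\ge K_0$.*

*(a) For each $j\in\mathcal J$ there is $\tau_y^{(j)}\in\mathcal T$ at which (1) has a homoclinic loop to a saddle-focus of type (1,2), with eigenvalues $-\lambda$, $\rho\pm i\omega$ and $0<3\rho<\lambda$. The loop has exactly one active phase, and this phase has $j$ oscillations.*

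*(b) For every $\tau_y\in\mathcal T$ and every sequence $j_1,j_2,\dots$ in $\mathcal J$, there is a bounded forward orbit whose $n$-th active phase has $j_n$ oscillations for all $n$.*

*(c) Each $\tau_y^{(j)}$ is accumulated by intervals of $\tau_y$ for which (1) has a stable cycle. It is also accumulated by sets of positive measure for which a Poincaré map of (1) has a strange attractor carrying a physical SRB measure. On these cycles and attractors every active phase has $j$ oscillations.*

In the construction $\tau_y$ is of order $N^2$, $\Delta U_0$ is of order $N^{-4}$, and the amplitude of the oscillations is of order $N^{-2}$.

## III. Two-parameter bifurcation analysis

First freeze $U$ and consider the $(E,x)$-subsystem with parameters $(I_0,U)$. Measure time in units of $\tau_D$, and set
$$s=1-x,\qquad r=\tau_DUxE,\qquad \Gamma(r)=\alpha\tau_D\,G\big((Jr/\tau_D+I_0)/\alpha\big).$$
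Then $s'=r-s$, and

$$
s''=f(s,s'):=-s'-\frac{(s+s')s'}{1-s}+\frac{U(1-s)\Gamma(s+s')-s-s'}{\varepsilon}. \tag{3}
$$

The equilibria are given by $U=\mathcal U(s):=s/((1-s)\Gamma(s))$. Let $A=s\Gamma'/\Gamma$, and let $T(s)$ be the trace of the linearization at the equilibrium. Then

$$
\frac{s\,\mathcal U'}{\mathcal U}=\frac1{1-s}-A,\qquad T=\frac{A-1}{\varepsilon}-\frac1{1-s}.
$$

**Lemma 1.** *Let $I_*=\alpha z_0-J\varepsilon/\tau_D$. Then $I_*<0$. At $I_0=I_*$ and $s=\varepsilon$ we have $\mathcal U'=T=0$, $\mathcal U''>0$, $T'<0$ and $\partial A/\partial I_0<0$.*

*Proof.* We have $A=\zeta G'(z)/G(z)$, where $\zeta=Js/(\alpha\tau_D)$ and $z=\zeta+I_0/\alpha$. Thus $A$ decreases strictly with $I_0$. At the given point $z=z_0$, so $A=1/(1-\varepsilon)$ and $\mathcal U'=T=0$. Also $\zeta>G(z_0)/G'(z_0)>z_0$, which gives $I_*<0$.

The identity $G''=G'(1-G')$ yields $sA'/A=1-A+\zeta(1-G')$. At the given point this equals $(\chi-\varepsilon)/(1-\varepsilon)$. Therefore

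$$
\Big(\frac{s\,\mathcal U'}{\mathcal U}\Big)'=\frac{2\varepsilon-\chi}{\varepsilon(1-\varepsilon)^2}>0,\qquad T'=\frac{\chi-\varepsilon-\varepsilon^2}{\varepsilon^2(1-\varepsilon)^2}<0. \qquad ∎
$$

This is a Bogdanov–Takens point. For the constants of [5], the formulas give $I_*\approx-1.303$ and $\mathcal U(\varepsilon)\approx0.485$.

For $I_0$ near $I_*$ there is a fold $(s_f,U_f)$, with $ds_f/dI_0\ne0$ and $T(s_f)=(s_f-\varepsilon)/(\varepsilon(1-s_f))$. Near it,

$$
f=p_1(U-U_f)-p_2(s-s_f)^2+\big[T(s_f)-p_3(s-s_f)\big]s'+\cdots
$$

with $p_1,p_2,p_3>0$. Put $k_1=p_2/p_3^2$ and $k_2=p_2/p_3$. Given $b>1$ and a small $\delta>0$, choose $I_0$ so that $T(s_f)=k_2\delta^2b$. Set

$$
s=s_f+k_1\delta^2u,\qquad U=U_f+k_1k_2^2\delta^4\mu/p_1,
$$

and take $k_2\delta t/\tau_D$ as the new time. Equation (3) becomes

$$
\dot u=v,\qquad \dot v=\mu-u^2+\delta(b-u)v+O(\delta^2), \tag{4}
$$

uniformly with all derivatives on bounded sets. The coordinate $u$ does not depend on $\mu$. The coordinates $v$ belonging to two values of $\mu$ differ by $O(\delta)$, because the values of $s'$ differ by $O(\delta^4)$.

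For $\delta=0$ and $\mu>0$, system (4) conserves $H=v^2/2+u^3/3-\mu u$. Closed orbits fill the separatrix loop of the saddle $u=-\sqrt\mu$. Let $\Pi(h)$ be the period and $m(h)$ the time average of $u$ on the closed orbit $H=h$. The next lemma rests on the classical Picard–Fuchs relations for this integral (see [15]).

**Lemma 2.** *The function $m$ decreases strictly from $\sqrt\mu$ at the centre to $-\sqrt\mu$ at the separatrix. The centroid of the region inside the separatrix loop has $u=5\sqrt\mu/7$.*

*Proof.* By scaling, take $\mu=1$, so that $|h|<2/3$. Let $L_k=\oint u^kv\,du$; then $m=L_1'/L_0'$. Substituting $v^2=2h+2u-2u^3/3$, integrating by parts and using $\oint(1-u^2)\,du/v=0$, we get

$$
5L_0=6hL_0'+4L_1',\qquad 7L_1=4L_0'+6hL_1'.
$$

Differentiating these relations gives $m'=(m^2+3hm+1)/(9h^2-4)$. The numerator has negative discriminant in $m$, so $m'<0$. Finally, $5L_0-7L_1=(6h-4)(L_0'-L_1')$ tends to zero as $h\to2/3$, since $L_k'$ grows only logarithmically. ∎

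## IV. Shilnikov loops

### A. The relay limit

Put $a=7b/5$. Choose $U_0$ and $U_0+\Delta U_0$ to correspond to $\mu=1$ and $\mu=a^2$, and denote the two energies by $H_-$ and $H_+$.

For $\mu=1$, system (4) has a saddle $S$ at $u_S=-1+O(\delta^2)$ and a repelling focus $P$ at $u_P=1+O(\delta^2)$. Let $\theta$ be the value of $\sigma(x)$ at $S$. Let $x_+$ be the $x$-coordinate of the focus for $\mu=a^2$. Set

$$
\tau_y=\frac{\tau_D}{k_2\gamma\delta^2},\qquad \psi=\frac{\theta-Y}{\sigma'(1-s_f)\,k_1\delta^2}.
$$

Then

$$
\dot\psi=\gamma\delta\,(q(u)-\psi),\qquad q(u)=u+1+O(\delta^2), \tag{5}
$$

where $q$ is increasing and $q(u_S)=0$. Varying $\tau_y$ amounts to varying $\gamma$.

For $K=\infty$ we obtain the *relay system* (4), (5), with $\mu=1$ when $\psi>0$ (silent) and $\mu=a^2$ when $\psi<0$ (active). It has the saddle-focus $O=(P,q(u_P))$, with

$$
\rho/\lambda=(b-1)/(2\gamma)+O(\delta). \tag{6}
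$$

In the half-space $\psi>0$, the stable manifold of $O$ is the line over $P$. A loop therefore arises if an orbit leaving $O$ ends an active phase exactly at $P$.

We return to finite $K$ as follows. Take a compact family of relay orbit segments of bounded duration that meet $\psi=0$ only transversally. Equation (5) does not involve $U$, so the time spent in a thin layer around $\psi=0$ is proportional to its width. The vector fields are uniformly bounded in the layer, and outside it they converge with all derivatives as $K\to\infty$. By Gronwall's inequality, the orbits of (1) and their crossing points converge uniformly to those of the relay system. The point $O$, its eigenvalues and its local invariant manifolds converge as well. We always fix $\delta$ first and then take $K$ large.

### B. The active phase

In this subsection $m$ and $\Pi$ refer to $H_+$. Let

$$
M(h)=\iint_{H_+\le h}(u-b)\,du\,dv,
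$$

where the integral is over the interior of the closed orbit. Then $M'=\Pi\,(m-b)$. By Lemma 2 and the choice of $a$, the function $M$ vanishes at the centre and at the separatrix, and it is positive in between. In the slow time $\eta=\delta t$, the averaged equations are

$$
\frac{dh}{d\eta}=-\frac{M(h)}{\Pi(h)},\qquad \frac{d\psi}{d\eta}=\gamma\,(m(h)+1-\psi).
$$

Let $\bar h(\eta)$ be the solution with $\bar h(0)=H_+(1,0)$, the level through the limiting position of $P$. The enclosed area changes at the rate $-M$, and $M$ is a Lipschitz function of the area. Hence $\bar h$ exists for all $\eta$ and tends to the separatrix level as $\eta\to-\infty$.

The function $n(\eta)=m(\bar h(\eta))+1$ increases strictly from $1-a<0$. Also $n(0)>0$, because $u\ge1$ on the level $\bar h(0)$. Let $\eta_0<0$ be the zero of $n$.

An averaged active phase starting at $\eta=-\ell<\eta_0$ ends at the time $e>\eta_0$ determined by

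$$
Q(\ell,e,\gamma):=\int_{-\ell}^{e}\exp\big(\gamma(\eta-\eta_0)\big)\,n(\eta)\,d\eta=0.
$$

It makes about $\Phi/\delta$ turns, where

$$
\Phi=\int_{-\ell}^e\frac{d\eta}{\Pi(\bar h(\eta))}.
$$

We have $Q_\ell<0$ and $Q_e>0$. Also $Q_\gamma>0$, since $(\eta-\eta_0)n(\eta)\ge0$. It follows that $e_\ell>0$, $e_\gamma<0$ and $\Phi_\ell>0$. The map $\bar F(\ell,\gamma)=(e,\Phi)$ has Jacobian $-e_\gamma/\Pi(\bar h(-\ell))\neq0$.

The quantity $Q(\infty,0,\gamma)$ increases from $-\infty$ to $+\infty$ on $0<\gamma<\infty$. Its zero $\gamma^*>0$ is continuous in $b\ge1$, by dominated convergence and monotonicity. **Fix $b>1$** so close to $1$ that $a<2$ and $(b-1)/(2\gamma^*)<1/3$. For each $\gamma<\gamma^*$ there is a unique $\ell$ with $e(\ell,\gamma)=0$, and $\ell\to\infty$ as $\gamma\uparrow\gamma^*$.

Active phases will start near the *escape branch* $\{H_-=2/3,\ u<-1,\ v<0\}$. On this branch $H_+=2/3-(a^2-1)u$. For large $\ell$ it therefore meets the level $\bar h(-\ell)$ at a single point, whose abscissa $u(\ell)\in(-a,-1)$ decreases with $\ell$. For all large $\ell$, the conservative $H_+$-orbit starting at this point satisfies

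$$
\int_0^t(u+1)\,dt'<0\qquad\text{for all }t>0. \tag{7}
$$

To see this, note that the orbit first passes near the saddle $u=-a$, with $u<-1$ throughout. The contribution of this passage tends to $-\infty$ as $\ell\to\infty$. The rest of the turn contributes a bounded positive amount. This proves (7) for one period, and hence for all $t$.

**Choice of constants.** Fix $\gamma_0<\gamma^*$ so close to $\gamma^*$ that (7) holds near the corresponding $\ell_0$, and so that $(b-1)/(2\gamma_0)$ is irrational and less than $1/3$. Write $\bar F(\ell_0,\gamma_0)=(0,\Phi_0)$.

Let $\varphi$ be the angle variable of $H_+$, normalized to increase by $1$ per turn and to be an integer at the minima of $u$. Along a level of $H_+$ we have $H_-=H_++(a^2-1)u$. We can thus choose small $0<\varphi_1<\varphi_2$, and then a small $e_0>0$, such that the box

$$
\mathcal B=\{\bar h(e_0)\le H_+\le\bar h(-e_0),\ \varphi_1\le\varphi\le\varphi_2\}
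$$

lies in $\{v>0,\ u<a,\ H_-<0\}$, and $H_-$ has disjoint ranges on its sides $\varphi=\varphi_1$ and $\varphi=\varphi_2$. We also require $u>0$ on all the levels of $H_+$ that meet $\mathcal B$.

Next choose a small rectangle $\mathcal R=[\ell_1,\ell_2]\times[\gamma_1,\gamma_2]$ around $(\ell_0,\gamma_0)$ on which $\bar F$ is a diffeomorphism, $|e|<e_0$, and (7) holds. Shrinking the $\gamma$-interval if necessary, we find $\varkappa>0$ such that

$$
\begin{gathered}
\{0\}\times[(1-2\varkappa)\Phi_0,(1+2\varkappa)\Phi_0]\subset\bar F(\operatorname{int}\mathcal R),\\
\Phi(\ell_1,\gamma)<(1-2\varkappa)\Phi_0,\qquad \Phi(\ell_2,\gamma)>(1+2\varkappa)\Phi_0\qquad(\gamma_1\le\gamma\le\gamma_2).
\end{gathered}\tag{8}
$$

Finally, set $\delta=\Phi_0/N$, and let $\mathcal T$ correspond to $[\gamma_1,\gamma_2]$. With $u_i=u(\ell_i)$, define the strip

$$
R=\{\psi=0,\ u_2\le u\le u_1,\ v<0,\ |H_--2/3|\le\sqrt\delta\}.
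$$

We write $\ell(u)$ for the inverse of $u(\ell)$. On $R$ we take $\varphi\in(-1/2,0)$, and we continue $\varphi$ along orbits.

**Lemma 3.** *For small $\delta$, every relay orbit starting in $R$ begins an active phase and ends it transversally. Let $F$ be the value of $(\bar h^{-1}(H_+),\delta\varphi)$ at its end. Then $F-\bar F(\ell(u),\gamma)\to0$ as $\delta\to0$, uniformly in the starting point and in $\gamma$.*

*Proof.* The levels involved form a compact annulus on which the frequency is bounded away from zero. On times of order $1/\delta$, the averaging theorem [14] approximates $H_+$, $\psi$ and $\delta\varphi$ with error $O(\delta)$ by the averaged solution with the same initial energy. That energy differs from $\bar h(-\ell(u))$ by $O(\sqrt\delta)$.

The averaged $\psi$ is negative between its two zeros and has nonzero slope at both. So there is a constant $t_0$, independent of $\delta$, such that $\psi<0$ from $t=t_0$ until an $O(\delta)$-neighbourhood, in slow time, of the averaged end.

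On $[0,t_0]$, the function $\psi/(\gamma\delta)$ is $C^1$-close to the integral in (7), whose initial slope is negative. Hence $\psi<0$ on $(0,t_0]$ too.

Near the averaged end we have $u>0$ and $\psi=O(\delta)$. By (5), $\dot\psi>0$ there, so $\psi$ has exactly one zero, and it is transversal. ∎

If the phase ends with $\varphi\in[j-\varphi_2,j+\varphi_2]$, it has exactly $j$ oscillations. The crossings of $x_+$ are transversal and occur away from the switching times, so this count persists for large $K$.

### C. The silent phase

Now let $\mu=1$. Along (4), $\dot H_-=\delta(b-u)v^2+O(\delta^2)|v|$, so $H_-$ changes by $O(\delta)$ per turn.

Let $W$ and $W'$ be the incoming and outgoing separatrices of $S$ on the side $u>u_S$. The Melnikov integral $\iint(b-u)\,du\,dv$ over the loop is positive by Lemma 2. Hence $W'$ passes outside $W$ and returns to a fixed small neighbourhood of $S$ with

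$$
H_-\ge 2/3+c_0\delta,\qquad c_0>0. \tag{9}
$$

There are no cycles inside. Indeed, on a cycle the mean of $u^2$ is $1+O(\delta)$, so the mean divergence is positive. Every cycle would be repelling, which is impossible for the innermost cycle around the repelling focus $P$.

Consequently $W$ spirals out of $P$ and crosses $\Sigma=\{v=0,\ u_S<u<u_P\}$ at points $w_1<w_2<\dots\to u_P$. We call the intervals $(w_k,w_{k+1})$ *gaps*. Across each gap $H_-$ varies by $O(\delta)$.

Let $\Delta=\{H_-\le0,\ u\ge0\}\setminus\{P\}$. An orbit starting in $\Delta\setminus W$ moves outward from gap to gap and eventually crosses $u=u_S$. After that $u$ decreases, and $H_-=2/3+O(\delta)$ until $u=-a$.

Start a relay orbit at $p\in\Delta\setminus W$ with $0\le\psi\le3$. Let $u^\dagger$ be the value of $u$ at the end of its silent phase. If the phase has not ended when $u$ reaches $-a$, put $u^\dagger=-a$.

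**Lemma 4.** *For small $\delta$, the function $u^\dagger$ is continuous in the initial data and in $\gamma$. If $u^\dagger>-a$, the silent phase ends transversally, with $v<0$ and $H_-=2/3+O(\delta)$. As $p$ approaches $W$ from the outer side, $u^\dagger\to u_S$. If $p$ is close enough to $W$ on the inner side, then $u^\dagger=-a$. The last two statements are locally uniform.*

*Proof.* While $u>u_S$ we have $q>0$, so $\psi>0$ for $t>0$. After the crossing of $u=u_S$ we have $q<0$, so $\psi$ has at most one zero, and this zero is transversal. This proves the first two assertions.

As $p\to W$, the orbit spends an unbounded time near $S$, during which $\psi\to0$. It then follows an outgoing separatrix, along which $\psi$ converges to

$$
\psi_\infty(t)=\gamma\delta\int_{-\infty}^t\exp\big(-\gamma\delta(t-t')\big)\,q\,dt'.
$$

From the outer side, this is the separatrix in $u<u_S$. There $\psi_\infty<0$, so $u^\dagger\to u_S$.

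From the inner side it is $W'$, and we must show that $\psi_\infty>0$ when $W'$ reaches $u=-a$. Inequality (9) persists up to that moment, with a smaller $c_0$. It gives $|v|\ge\sqrt{2c_0\delta}$ during the passage near $S$, which therefore takes a time $O(\delta^{-1/2})$. Thus the exponential weight is $1-o(1)$ over the turn and the passage.

On the conservative loop $v^2=\frac23(u+1)^2(2-u)$, so $\int(u+1)\,dt=6\sqrt2$. The positive part of the integral in $\psi_\infty$ is therefore at least $6\sqrt2-o(1)$. For $u\le-1$, (9) gives $|v|\ge\sqrt2\,|u+1|$. The negative part is therefore at most $(a-1)/\sqrt2+o(1)<1$ in modulus. Hence $\psi_\infty>0$. ∎

### D. Closing the loop: proof of (a)

The local unstable manifold of $O$ is a graph over a neighbourhood of $P$, with $\psi$ close to $2$. Fix a gap in this neighbourhood and lift its points $w$ to the graph. Set

$$
D=\{(w,\gamma):\gamma_1<\gamma<\gamma_2,\ u_2<u^\dagger<u_1\}.
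$$

By Lemma 4, $u^\dagger>u_1$ near one end of the gap and $u^\dagger<u_2$ near the other. So $\bar D$ stays away from both ends, and the orbits with $(w,\gamma)\in\bar D$ form a compact family that enters the active phase through $R$.

The map $(w,\gamma)\mapsto(\ell(u^\dagger),\gamma)$ sends $\partial D$ to $\partial\mathcal R$ and has degree $\pm1$ over the interior of $\mathcal R$. This follows by truncating $u^\dagger$ to $[u_2,u_1]$ on the whole gap and deforming it to a monotone function of $w$.

By Lemma 3 and (8), for large $N$ the map $F:\bar D\to\mathbb R^2$ has degree $\pm1$ at all points within a fixed distance of $(0,\delta j)$, for every $j\in\mathcal J$.

Now take $K$ large. The corresponding map $F_K$ of system (1) is uniformly close to $F$. Followed backward, a stable separatrix of $O$ first meets $\psi=0$ at a point $p_K(\gamma)$ close to $P$. The coordinates $\bar h^{-1}(H_+)$ and $\varphi$ of this point, denoted by $e_K(\gamma)$ and $\varphi_K(\gamma)$, are $O(\delta)$. By homotopy invariance of the degree, the equation

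$$
F_K(w,\gamma)=\big(e_K(\gamma),\ \delta(j+\varphi_K(\gamma))\big) \tag{10}
$$

has a solution in $D$ and none on $\partial D$.

A solution of (10) is a homoclinic loop with one active phase of $j$ oscillations. If $[\gamma_1,\gamma_2]$ was chosen short enough, (6) gives $0<3\rho<\lambda$. This proves (a). ∎

We also need to know that the loop splits when $\gamma$ changes.

**Lemma 5.** *At every solution of (10), the splitting distance between the invariant manifolds vanishes to finite order in $\gamma$.*

*Proof.* Both sides of (10) are analytic. Also $\partial_wF_K\ne0$, because the lifted gap is transversal to the flow. Near a solution, we can therefore solve one component of (10) for $w=w(\gamma)$. The other component becomes an analytic splitting function of $\gamma$.

Consider the solutions near which this function vanishes identically. By analyticity they form a closed, hence compact, subset of $D$. Near each of its points this set is a graph over an open $\gamma$-interval. So $\gamma$ has no maximum on it, and the set is empty. ∎

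## V. Different types of bursting activity

### A. Chaotic non-homoclinic bursting: proof of (b)

Call a path in $R$ a *crossing* if it joins the sides $u=u_1$ and $u=u_2$. Fix $u_1^+\in(u_1,-1)$ and $u_2^+\in(-a,u_2)$.

For $j\in\mathcal J$, let $R_j$ consist of the points of $R$ whose relay orbit has two properties:

- its active phase ends with $\varphi\in[j+\varphi_1,j+\varphi_2]$, hence in $\mathcal B$;
- its next silent phase ends with $u^\dagger\in[u_2^+,u_1^+]$.

By Lemma 4, the second condition excludes a neighbourhood of $W$. The sets $R_j$ are thus compact and disjoint, and their return times to the start of an active phase are bounded. These bounds are uniform in $\gamma$.

Take any crossing and any $j\in\mathcal J$. By Lemma 3 and (8), the final angle along the crossing runs from below $j$ to above $j+1$. So some subpath has its active phases ending on a path in $\mathcal B$ that joins the sides $\varphi=\varphi_1$ and $\varphi=\varphi_2$.

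Along this path $H_-$ varies by an amount independent of $\delta$. Project the path to $\Sigma$ by the backward flow with $\mu=1$. This changes $H_-$ by only $O(\delta)$, so the projection traverses a whole gap. By Lemma 4, a further subpath lies in $R_j$, and its next switching points run from $u_1^+$ to $u_2^+$ within $|H_--2/3|\le C\delta$.

This image is longer and thinner than $R$. Since the sets $R_j$ are compact, the same is true for the return map $\mathcal F$ of system (1) when $K$ is large. We conclude that *every crossing contains, for each $j\in\mathcal J$, a subpath in $R_j$ whose image under $\mathcal F$ is a crossing.*

Apply this statement successively to $j_1,j_2,\dots$. The resulting nested compact subpaths have a common point, and its orbit proves (b). ∎

The points whose forward iterates stay in $\bigcup R_j$ form a compact set on which $\mathcal F$ is semiconjugate to the full shift on $\mathcal J$. The topological entropy per burst is therefore at least $\ln(2\lfloor\varkappa N\rfloor+1)$, which is unbounded in $N$.

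### B. Chaotic homoclinic bursting

At $\tau_y=\tau_y^{(j)}$ we have $0<\rho<\lambda$. Shilnikov's theorem [8], applied in reversed time, gives infinitely many saddle cycles in every neighbourhood of the loop. Every active phase on these cycles has $j$ oscillations, while the silent phases contain arbitrarily long stages of small oscillations near $O$.

### C. Regular and chaotic near-homoclinic attractors: proof of (c)

Rescaling to the quadratic map is a standard approach to attractors near such loops; compare [17,18]. We give the calculation because Lemma 5 provides only a splitting of finite order. It uses two published results.

* **Smooth linearization** [19]. For each $r$, a smooth family of hyperbolic equilibria can be linearized by a change of coordinates that is $C^r$ jointly in the point and the parameter, provided there are no resonances up to a finite order. This order is determined by $r$ and by bounds on the ratios of the real parts of the eigenvalues.
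* **Berger's theorem** [20]. If $B(X,Z,c)$ is sufficiently $C^2$-small on $[-3,3]^3$, then the map $(X,Z)\mapsto(X^2+c,0)+B(X,Z,c)$ has a physical SRB measure for a set of $c$ of positive Lebesgue measure.

Take $r=10$. A resonance of bounded order forces $\rho/\lambda$ into a finite set of rational numbers. Since $(b-1)/(2\gamma_0)$ is irrational, (6) excludes these resonances once $[\gamma_1,\gamma_2]$ is short enough. We impose this when choosing $\mathcal R$.

Let $\nu$ be the deviation of $\gamma$ from its value at the loop. In linearizing coordinates,
$$\dot\zeta=(\rho+i\omega)\zeta,\qquad \dot z=-\lambda z,\qquad \zeta\in\mathbb C.$$
Put $\Omega=\omega/\rho$ and $p=\lambda/\rho>3$. The local map from $\{z=1\}$ to $\{|\zeta|=1\}$ takes $\zeta$ to the point with angle $\arg\zeta-\Omega\ln|\zeta|$ and height $|\zeta|^p$.

On $\{|\zeta|=1\}$, measure the angle $\vartheta$ from the point of the unstable manifold that returns closest to $\zeta=0$. Up to a rotation depending on $\nu$, the global map back to $\{z=1\}$ is

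$$
\zeta=i\,d(\nu)+B_0(\nu)\vartheta+O(\vartheta^2+|z|),\qquad B_0>0.
$$

By Lemma 5, the real function $d$ has the form $\nu^kd_0(\nu)$, with $k\ge1$ and $d_0(0)\neq0$.

Take small $\nu>0$, fix $p'$ with $3<p'<p(0)$, and set $\vartheta=d\,\xi$, $z=|d|^{p'}Z$. For bounded $\xi$ and $Z$, the return map is

$$
\bar\vartheta=C(\nu)-\Omega\ln|d|+\Theta(\xi,\nu)+O(|d|^{p'-1})\pmod{2\pi},\qquad \bar Z=O(|d|^{p-p'}),
$$

where $C$ is smooth and

$$
\Theta(\xi,\nu)=\arg(i+B_0\xi)-\tfrac\Omega2\ln(1+B_0^2\xi^2)+O(d).
$$

The $\xi$-derivative of the leading terms is $-B_0(1+\Omega B_0\xi)/(1+B_0^2\xi^2)$. So $\Theta$ has a nondegenerate critical point $\xi_*(\nu)$.

Put $\beta_*=2/\Theta_{\xi\xi}(\xi_*,\nu)$ and $\xi=\xi_*+\beta_*dX$. Then

$$
\bar X=X^2+c+O(|d|+|d|^{p'-3}),\qquad \bar Z=O(|d|^{p-p'}), \tag{11}
$$

where, for an integer $n$,

$$
c=\frac{C-\Omega\ln|d|+\Theta(\xi_*,\nu)-d\,\xi_*-2\pi n}{\beta_*d^2}.
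$$

The numerator of $c$ has derivative $-(k\Omega/\nu)(1+o(1))$ as $\nu\downarrow0$. For each large $n$ there is therefore a $\nu$-interval that $c$ maps diffeomorphically onto $[-3,3]$, and these intervals accumulate at $0$. On them, $\partial\nu/\partial c=O(\nu d^2)$ and $\partial^2\nu/\partial c^2=O(\nu d^4)$.

The error estimates in (11) also hold for derivatives in $X$ and $Z$. Each of the first two derivatives in $\nu$ costs at most a factor $O(|\ln\nu|/\nu)$. Hence the errors tend to zero in $C^2$, jointly in $(X,Z,c)$, as $n\to\infty$.

For $c$ near $0$, the map (11) has an attracting fixed point, which gives a stable cycle. Berger's theorem gives strange attractors with physical SRB measures for a set of $c$, and hence of $\tau_y$, of positive measure. All these orbits follow the loop, so each of their active phases has $j$ oscillations. This proves (c). ∎

## VI. Discussion

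The loop has a simple interpretation. Oscillations grow away from the saddle-focus and give way to a plateau near the saddle $S$, during which gliotransmitter accumulates. The astrocyte then raises the release probability, and a damped train of oscillations follows. The gliotransmitter falls back to threshold just as the population passes through the unstable focus. The equation $Q=0$ expresses this timing condition, and $\Phi$ measures the length of the train.

The theorem goes beyond the numerical picture of [5] in three respects. It proves that the loops, stable bursting cycles and strange attractors exist. It gives loops with every sufficiently large number of oscillations. It also shows that, at a single parameter value, an arbitrarily large set of burst lengths can occur in every possible order.

The result has the following limits. It keeps the values of $\tau$, $\tau_D$, $J$, $\alpha$ and $x_{thr}$ from [5], but it does not cover their astrocytic parameters, in particular $\Delta U_0=0.305$ and $K=49.5$. The constants $N_0$ and $K_0$ are not explicit, and $K_0$ depends on $N$. Our bursts have small amplitude, and their plateau lies near a saddle rather than on the low-activity branch. The attractors in (c) lie near the loop, but we do not prove that the loop itself, or the set in (b), belongs to an attractor. Establishing a large Shilnikov attractor at the parameters of [5] remains open.

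## VII. Conclusion

With astrocytic facilitation and a slow astrocyte, the reduced neuron-glial model has no triple-zero or Hopf-zero equilibria. It nevertheless has dissipative Shilnikov loops with any sufficiently large number of oscillations, near an explicit Bogdanov–Takens point of its neuronal subsystem. The same mechanism produces stable bursting, strange attractors, and chaotic bursting with unbounded entropy per burst.

## Data availability statement

No data were generated, and no simulations were used.
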